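\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bg}{\overline{\mathfrak{g}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\jump}{jump}

\begin{document}

\title{Kac-Moody MV Cycles and Valuations on a Single Representation}
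\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muthiah proved that the double MV cycles of $\widehat{SL}_n$ are determined by their generic valuations on Fermionic Fock space, and that these valuations form the Naito-Sagaki-Saito crystal. He asked whether valuations on fundamental representations determine MV cycles in other affine types. We answer this for all symmetrizable Kac-Moody groups, by finding exactly which sums of integrable highest weight modules suffice. For a connected Dynkin diagram of affine or indefinite type, any one irreducible module of dimension greater than one is enough. In finite type, the highest weights must jointly have full support. Whenever the valuations determine the cycles, they form the $B(\infty)$ crystal of the dual Lie algebra, with operators given by a formula of Naito-Sagaki-Saito type.
\end{abstract}

\maketitle

\section{Introduction}

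\subsection{MV Cycles in Finite Type}
Let $G$ be a complex semisimple group with Lie algebra $\g$. Its Mirkovi\'c-Vilonen (MV) cycles are the irreducible components of the intersections of opposite semi-infinite orbits in the affine Grassmannian. Taken up to translation, they form the crystal $B(\infty)$ of the dual Lie algebra $\g^\vee$ \cite{BFG}.

A vector $v$ in a representation of $G$ defines a function $g\mapsto\val(g^{-1}v)$ on the affine Grassmannian. We write $M(Z)_v$ for its generic value on an MV cycle $Z$. Two results are the starting point for this paper.
\begin{itemize}
\item Kamnitzer \cite{Kam} proved that $Z$ is determined by the numbers $M(Z)_v$, where $v$ runs through the extremal weight vectors of all the fundamental representations.
\item Baumann and Gaussent \cite{BG} expressed the crystal operators on MV cycles as multiplication by root subgroups.
\end{itemize}

\subsection{MV Cycles in the Kac-Moody Case}
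For a symmetrizable Kac-Moody group the same intersections are still algebraic varieties \cite{BFG,BFK}. Braverman, Finkelberg and Gaitsgory showed that their components form $B(\infty)$, subject to a conjecture \cite[Conjecture 15.3]{BFG} which they verified in the finite and affine cases. Gaussent and Rousseau \cite{GR} studied related intersections through masures. Bouthier and Vasserot \cite{BV} computed, in all symmetrizable types, the dimension and the number of top-dimensional components of the intersection of a semi-infinite orbit with a Schubert cell.

Outside finite type, polytopes alone no longer parameterize $B(\infty)$. They must be decorated with further data, which Baumann, Kamnitzer and Tingley \cite{BKT} obtain from preprojective algebras, and Tingley and Webster \cite{TW} from KLR algebras. Bozec and Gaussent \cite{BoG} recover the undecorated affine polytopes from masures, and study the decoration for $\widehat{\mathfrak{sl}}_2$.

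\subsection{The Naito-Sagaki-Saito Crystal}
In affine type A, Naito, Sagaki and Saito \cite{NSS} realized $B(\infty)$ by collections of integers, which can be indexed by Maya diagrams. Muthiah \cite{Mu} identified these integers with the numbers $M(Z)_v$, for $v$ in the standard basis of Fermionic Fock space. His main theorem says that $Z\mapsto M(Z)$ is an isomorphism of crystals. Fock space contains every fundamental representation, and he asked whether, in every affine type, MV cycles are determined by valuations on some set of vectors in the fundamental representations. He also observed that extremal vectors are not enough.

\subsection{Main Results}
Let $\g$ be symmetrizable, with connected Dynkin diagram, and let $V$ be a direct sum of integrable highest weight modules $L(\lambda)$. Our main result, Theorem \ref{Main}, says that the function $v\mapsto M(Z)_v$ on $V$ determines $Z$ if and only if one of the following holds:
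\begin{itemize}
\item $\g$ is of affine or indefinite type, and some summand of $V$ has dimension greater than one;
\item $\g$ is of finite type, and every simple coroot pairs positively with the highest weight of some summand of $V$.
\end{itemize}
So Muthiah's question has a positive answer, also in the twisted affine and indefinite types. Moreover, in infinite type one needs only a single fundamental representation, and it may be chosen arbitrarily.

The theorem also describes the resulting crystal without any geometry. Start from the function equal to $0$ on all nonzero vectors of $V$, and apply the operators
\[
(\hat f_iM)_v=\min_{k\ge 0}\bigl(M_{E_i^kv}+kc\bigr),
\]
where $c$ is the largest integer for which this formula changes $M$. Under the conditions above, the functions so obtained form the $B(\infty)$ crystal of $\g^\vee$, and $Z\mapsto M(Z)$ is an isomorphism onto this crystal.

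We need the crystal structure on MV cycles in all symmetrizable types, so we establish it first (Theorem \ref{Binfinity}). The construction is that of \cite{BFG}, written with the formula of \cite{BG,Mu}. The additional ingredient is a short proof of the highest weight property that was left as a conjecture in \cite{BFG} (Proposition \ref{HighestWeight}). The dimension formula that comes with it is close to the results of \cite{GR,BV}, and we do not claim it as new.

\subsection{Heuristic Motivation}
An induction along the crystal, as in \cite{Mu}, requires the operators $\hat f_i$ to be injective. For a general $V$ this is the whole difficulty. We show instead that $f_i$ can be undone if the valuations are known on the entire coordinate ring $\C[N]$ of the maximal unipotent subgroup. It then remains to recover those valuations from one module $L(\lambda)$.

The reason to expect this is that, far below its highest weight, an infinite-dimensional $L(\lambda)$ resembles much larger modules. In affine type it resembles its own tensor product with any number of copies of the loop algebra. In indefinite type it resembles $L(\sigma)$ for very large $\sigma$, up to a bounded error in the valuations, and that error disappears on taking powers of functions.

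\subsection{Remarks on Open Problems}
Our data are indexed by all vectors of $V$, or equivalently by its integral weight vectors, whereas those of \cite{Mu} are indexed by a basis. We do not know whether the values on the canonical basis or the dual canonical basis of $L(\lambda)$ always suffice. We also do not determine which vectors record the decorations of \cite{BKT,TW}. Symmetrizability is assumed throughout.

\subsection{Organization of the Paper}
Section two collects notation and the results that we quote. Section three constructs the crystal of MV cycles. In section four we compute generic valuations and prove that their values on $\C[N]$ determine the cycle. Section five passes from $\C[N]$ to a given representation, treating the affine, indefinite and finite types in turn. Section six contains the main theorem.

\section{Preliminary Notions}

\subsection{Kac-Moody Lie Algebras}\label{KM}
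Let $\g$ be a complex symmetrizable Kac-Moody algebra with connected Dynkin diagram $I$ \cite{Kac}. We write $E_i,F_i$ for its Chevalley generators, $\n$ for the subalgebra generated by the $E_i$, and $W$ for the Weyl group. The simple roots, simple coroots and fundamental weights are $\alpha_i$, $\alpha_i^\vee$ and $\omega_i$, and $\rho=\sum_i\omega_i$. For a weight $\gamma$ we put $\gamma(i)=\langle\alpha_i^\vee,\gamma\rangle$. Let $\Lambda$ be the coroot lattice and $\Lambda^+$ its positive cone. The height of $\beta\in\Lambda^+$ is $|\beta|$.

For $\lambda$ dominant, $L(\lambda)$ is the irreducible module with highest weight vector $v_\lambda$. Its graded dual $L^-(\lambda)$ has lowest weight vector $\xi_\lambda$. We abbreviate $v_i=v_{\omega_i}$ and $\xi_i=\xi_{\omega_i}$. We will use the PRV theorem, proved by Kumar \cite{Ku} and Mathieu \cite{Ma}; see also \cite{Li} for the symmetrizable case.

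\begin{Theorem}\label{PRV}
Let $\lambda,\lambda'$ be dominant and $w\in W$. If $\sigma$ is the dominant $W$-conjugate of $\lambda+w\lambda'$, then $L(\sigma)$ is a summand of $L(\lambda)\otimes L(\lambda')$.
\end{Theorem}

\subsection{Kac-Moody Groups}
Let $G$ be the simply connected formal Kac-Moody group, with torus $T$, pro-unipotent subgroup $N$, and opposite subgroup $N_-$. Put $x_i(p)=\exp(pE_i)$ and $y_i(p)=\exp(pF_i)$. Let $G_i$ be the Levi subgroup generated by $T$, $x_i$ and $y_i$. The unipotent radicals $N^i\subset N$ and $N_-^i\subset N_-$ of the corresponding parabolic subgroups are normalized by $G_i$.

The ring $\C[N]$ is the graded dual of $U(\n)$, and it is a domain. We let $N$ act on it by $(nf)(n')=f(n'n)$. Sending $v$ to the function $n\mapsto\langle\xi_\lambda,nv\rangle$ identifies $L(\lambda)$ with an $\n$-submodule of $\C[N]$, and $v_\lambda$ with $1$. We have $L(\lambda)L(\lambda')\subset L(\lambda+\lambda')$, and the union of all the $L(\lambda)$ is $\C[N]$ \cite[Corollary 10.4]{Kac}.

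\subsection{The Affine Grassmannian}
Let $\O=\C[[t]]$ and $\K=\C((t))$. Consider the set $\Gr=G(\K)/G(\O)$, with base point $\one$. For $\mu,\nu\in\Lambda$ put
\[
S^\mu=N(\K)t^\mu,\qquad T^\nu=N_-(\K)t^\nu,\qquad \F^{\mu,\nu}=S^\mu\cap T^\nu .
\]
By the Iwasawa decomposition of $G_i(\K)$, this group preserves both $\bigsqcup_\mu S^\mu$ and $\bigsqcup_\nu T^\nu$.

The valuation of a vector with coordinates in $\K$ is the infimum of the valuations of its coordinates. The group $G(\K)$ acts on $L(\lambda)\otimes\K$ and on the completion of $L^-(\lambda)\otimes\K$, and $G(\O)$ preserves valuations. For $v$ in either space we can therefore define
\[
D_v(g\one)=\val(g^{-1}v).
\]
These are Kamnitzer's functions \cite{Kam}. They satisfy
\begin{equation}\label{Dbasic}
D_v(hz)=D_{h^{-1}v}(z),\qquad D_{v_j}|_{S^\mu}=-\langle\mu,\omega_j\rangle,\qquad D_{\xi_j}|_{T^\nu}=\langle\nu,\omega_j\rangle .
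\end{equation}

\subsection{MV Cycles}
Translation by $t^{-\mu}$ identifies $\F^{\mu,\nu}$ with $\F^{0,\nu-\mu}$. The following is proved in \cite{BFG} and \cite[Section 2]{BFK}.

\begin{Theorem}\label{Geometry}
The set $\F^{0,-\beta}$ is empty unless $\beta\in\Lambda^+$, and $\F^{0,0}=\{\one\}$. For $\beta\in\Lambda^+$, the scheme of based maps of degree $\beta$ from $\mathbb P^1$ to the Kashiwara flag scheme is smooth of finite type and of dimension $2|\beta|$. The set $\F^{0,-\beta}$ is the set of points of the central fiber of its factorization map to $\mathrm{Sym}^\beta\mathbb A^1\cong\mathbb A^{|\beta|}$.
\end{Theorem}

Thus $\F^{\mu,\nu}$ is a variety, and all its irreducible components have dimension at least $|\mu-\nu|$. We call these components {\bf MV cycles}. Let $\cL$ be the set of MV cycles with $\mu=0$, or equivalently the set of MV cycles up to translation. The weight of such a cycle is $\nu$.

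In this identification a based map is recorded by its restriction $\mathbb P^1-\{0\}\to N$, whose Pl\"ucker coordinates are obtained by evaluating elements of $\C[N]$. So a family of points of $\F^{0,-\beta}$ with reduced base is algebraic exactly when its projection to the affine Grassmannian of each finite-dimensional quotient of $N$ is algebraic. The base may be a variety, or a pro-variety such as $t^c\O$. This has two consequences, which we use without further mention.
\begin{itemize}
\item The conditions $D_v\ge k$ are closed, also when $v$ varies algebraically.
\item Let $z(s)\in\F^{\mu,\nu}$ and $h(s)\in G_i(\K)$ be algebraic families, and suppose that $h(s)z(s)\in\F^{\mu',\nu'}$ for all $s$. Then $h(s)z(s)$ is an algebraic family. Indeed, $G_i(\K)$ acts algebraically on the affine Grassmannian of each finite-dimensional quotient of $G_iN^i$, and the image of $S^{\mu'}$ there is locally closed.
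\end{itemize}

\subsection{Review of Crystals}
Our crystals are crystals for $\g^\vee$. Thus $f_i$ lowers the weight by $\alpha_i^\vee$, and $\varphi_i=\eps_i+\langle\wt,\alpha_i\rangle$. We recognize $B(\infty)$ by the criterion of Kashiwara and Saito \cite{KS}, in the form of \cite[Proposition 1.4]{TW} with the arrows reversed.

\begin{Theorem}\label{Criterion}
Let $\mathbf B$ have two crystal structures, one of them written with stars, with the same weight function. Suppose that in both structures the lowering operators never vanish, $\eps_i$ counts how often $e_i$ can be applied, and every element can be raised to one common element of weight $0$. Put $\jump_i=\eps_i+\eps_i^*+\langle\wt,\alpha_i\rangle$, and suppose that for all $b\in\mathbf B$:
\begin{enumerate}
\item[(a)] $f_if_j^*b=f_j^*f_ib$ for $i\ne j$;
\item[(b)] $\jump_i(b)\ge0$;
\item[(c)] if $\jump_i(b)=0$, then $f_ib=f_i^*b$;
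\item[(d)] if $\jump_i(b)\ge1$, then $\eps_i^*(f_ib)=\eps_i^*(b)$ and $\eps_i(f_i^*b)=\eps_i(b)$;
\item[(e)] if $\jump_i(b)\ge2$, then $f_if_i^*b=f_i^*f_ib$.
\end{enumerate}
Then $\mathbf B\cong B(\infty)$.
\end{Theorem}

\section{The Crystal Structure in Symmetrizable Type}

\subsection{A Rank One Calculation}
Fix $i\in I$ and $z\in\F^{\mu,\nu}$. Put $m=\langle\mu,\alpha_i\rangle$ and $l=\langle\nu,\alpha_i\rangle$, and write
\[
z=x_i(a)\,n\,t^\mu=y_i(b)\,n_-\,t^\nu,\qquad n\in N^i(\K),\quad n_-\in N^i_-(\K).
\]
The group $N^i$ fixes $v_i$ and $F_iv_i$, and $N_-^i$ fixes $\xi_i$ and $E_i\xi_i$. Hence
\begin{equation}\label{phi}
\begin{aligned}
\varphi_i(z)&:=D_{\xi_i}(z)-D_{E_i\xi_i}(z)=\max(l,-\val b),\\
\varphi_i^*(z)&:=D_{v_i}(z)-D_{F_iv_i}(z)=\max(-m,-\val a).
\end{aligned}
\end{equation}
Put $\eps_i=\varphi_i-l$ and $\eps_i^*=\varphi_i^*+m$. These functions are nonnegative and invariant under translation. The conditions $\eps_i\le k$ and $\eps_i^*\le k$ are closed. Let $\F^{\mu,\nu}_{i,k}$ be the locus where $\eps_i=k$.

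\begin{Lemma}\label{RankOne}
The group $x_i(t^l\O)$ preserves $\F^{\mu,\nu}_{i,0}$. For $k>0$, let $P_k$ be the variety of Laurent polynomials $p_{l-k}t^{l-k}+\dots+p_{l-1}t^{l-1}$ with $p_{l-k}\neq0$. Then $(p,z)\mapsto x_i(p)z$ is a bijective morphism
\[
P_k\times\F^{\mu,\nu}_{i,0}\longrightarrow\F^{\mu,\nu-k\alpha_i^\vee}_{i,k}.
\]
The same holds with $x_i$, $l$, $\eps_i$ replaced by $y_i$, $-m$, $\eps_i^*$, the target then lying in $\F^{\mu+k\alpha_i^\vee,\nu}$.
\end{Lemma}

\begin{proof}
Projection along $N^i_-(\K)$ is a $G_i(\K)$-equivariant map from $\bigsqcup_\nu T^\nu$ to the affine Grassmannian of $G_i$. It sends $z$ to $y_i(b)t^\nu$, and this equals $t^\nu$ exactly when $\eps_i(z)=0$. The stabilizer of $t^\nu$ in $x_i(\K)$ is $x_i(t^l\O)$. If $\val p=l-k<l$, a calculation in $SL_2$ gives
\[
x_i(p)\,t^\nu=y_i(p^{-1})\,t^{\nu-k\alpha_i^\vee}.
\]
By \eqref{phi}, the points on the right are exactly the possible projections of points of $T^{\nu-k\alpha_i^\vee}$ with $\eps_i=k$. As $x_i(\K)$ preserves $S^\mu$, the assertions follow. For the starred version, project along $N^i(\K)$.
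\end{proof}

In particular $\eps_i$ and $\eps_i^*$ are bounded on $\F^{\mu,\nu}$. For an MV cycle $Z$, we write $\eps_i(Z)$, $\varphi_i(Z)$, and so on, for the generic values. These are also the maximal values.

\subsection{The Highest Weight Property}

\begin{Proposition}\label{HighestWeight}
Let $Z$ be a component of $\F^{\mu,\nu}$, with $\mu\ne\nu$. Then $\eps_i(Z)>0$ for some $i$, and $\eps_j^*(Z)>0$ for some $j$.
\end{Proposition}

\begin{proof}
Suppose that every $\eps_j^*$ vanishes on $Z$, and translate so that $\mu=0$. By Lemma \ref{RankOne}, $y_j(\C)Z$ is an irreducible subset of $\F^{0,\nu}$ containing $Z$. It is therefore equal to $Z$.

Let $z=n\one\in Z$, with $n\in N(\K)$. If $h$ is any product of elements of the groups $y_j(\C)$, then $h^{-1}z\in Z\subset S^0$, so
\[
\val(n^{-1}hv_\lambda)=D_{v_\lambda}(h^{-1}z)=0 .
\]
The vectors $hv_\lambda$ span $L(\lambda)$. Hence $n^{-1}$ maps $L(\lambda)\otimes\O$ into itself. Since it is locally unipotent, so does $n$. Transposing, we see that $n^{-1}\xi_\lambda$ has integral coordinates. Its coefficient on $\xi_\lambda$ is $1$, so $D_{\xi_\lambda}(z)=0$ for every $\lambda$. By \eqref{Dbasic} we get $\nu=0$, a contradiction.

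For the other assertion, translate so that $\nu=0$ and write $z=n_-\one$. The same argument applies with $x_i$ in place of $y_j$ and with the roles of $L(\lambda)$ and $L^-(\lambda)$ exchanged.
\end{proof}

\begin{Corollary}\label{Dimension}
Every component of $\F^{\mu,\nu}$ has dimension $|\mu-\nu|$.
\end{Corollary}

\begin{proof}
The lower bound follows from Theorem \ref{Geometry}. If $\eps_i(Z)=k>0$, then $\dim Z\le k+\dim\F^{\mu,\nu+k\alpha_i^\vee}$ by Lemma \ref{RankOne}. The upper bound follows by induction.
\end{proof}

\subsection{The Crystal Operators}
By Corollary \ref{Dimension}, the MV cycles in $\F^{\mu,\nu}$ with $\eps_i=k$ correspond to the components of $\F^{\mu,\nu}_{i,k}$ of dimension $|\mu-\nu|$. Lemma \ref{RankOne} therefore arranges all MV cycles into strings $Z_0,Z_1,Z_2,\dots$ with $\eps_i(Z_k)=k$. We put $f_iZ_k=Z_{k+1}$, and let $e_i$ be the partial inverse of $f_i$. The starred part of the lemma defines $f_i^*$ and $e_i^*$ in the same way. All these operators commute with translation, so they act on $\cL$.

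It is convenient to have a notation for generic products. Put
\[
X_i^c=x_i(t^c\O),\qquad Y_i^c=y_i(t^c\O).
\]
Let $H$ be one of these groups, or any connected pro-algebraic subgroup of $G_i(\K)$, and let $Z$ be an MV cycle. By \eqref{Dbasic} and semicontinuity, multiplication maps a dense open subset of $H\times Z$ into a single $\F^{\mu',\nu'}$. We denote the closure of the image by $H*Z$. An iterated product $H*H'*Z$ is likewise the closure of the image of a dense open subset of $H\times H'\times Z$.

The next statement is the formula of \cite{BG}, which was extended to untwisted affine type in \cite{Mu}.

\begin{Proposition}\label{Formula}
For every MV cycle $Z$ and every $c\in\Z$,
\[
X_i^c*Z=f_i^{\max(0,\,\varphi_i(Z)-c)}Z,\qquad Y_i^c*Z=(f_i^*)^{\max(0,\,\varphi_i^*(Z)-c)}Z .
\]
\end{Proposition}

\begin{proof}
Let $Z=Z_k$ in the string starting at $Z_0$, and let $l=\varphi_i(Z_0)$. By Lemma \ref{RankOne}, the connected group $X_i^l$ preserves $Z_0$, and $X_i^{l-j}*Z_0=Z_j$ for all $j\ge0$. Also $\varphi_i(Z_k)=l-k$. Now use $X_i^c*X_i^{l-k}*Z_0=X_i^{\min(c,\,l-k)}*Z_0$. The second formula is proved in the same way.
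\end{proof}

\begin{Theorem}\label{Binfinity}
The set $\cL$ is the $B(\infty)$ crystal of $\g^\vee$.
\end{Theorem}

\begin{proof}
We apply Theorem \ref{Criterion}. Its preliminary hypotheses hold by construction and by Proposition \ref{HighestWeight}. Let $Z$ be an MV cycle, and put $c=\varphi_i(Z)$ and $d=\varphi_i^*(Z)$. Then $\jump_i(Z)=c+d$.

For $j\ne i$, the groups $x_i$ and $y_j$ commute. Moreover, $y_j$ fixes $\xi_i$ and $E_i\xi_i$, so it preserves $\varphi_i$. Similarly $x_i$ preserves $\varphi_j^*$. Thus (a) follows from Proposition \ref{Formula}.

Multiplication by $x_i(p)$ replaces $a$ by $a+p$ in \eqref{phi}, and multiplication by $y_i(p)$ replaces $b$ by $b+p$. Hence, for any $k\in\Z$,
\[
\varphi_i^*(X_i^k*Z)=\max(d,-k),\qquad \varphi_i(Y_i^k*Z)=\max(c,-k).
\]
Since $X_i^c*Z=Z$, we get $d\ge-c$, which is (b). Taking $k=c-1$ in the first equation and $k=d-1$ in the second gives (d).

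For $k+k'\ge0$, consider the subgroup of the $i$-th copy of $SL_2(\K)$ given by
\[
\Pi^{k,k'}=SL_2(\K)\cap\begin{pmatrix}\O&t^k\O\\ t^{k'}\O&\O\end{pmatrix}.
\]
It is connected, and it contains both $X_i^kY_i^{k'}\alpha_i^\vee(\O^\times)$ and $Y_i^{k'}X_i^k\alpha_i^\vee(\O^\times)$ as dense open subsets. The connected group $\alpha_i^\vee(\O^\times)$ preserves $Z$. Hence
\[
X_i^k*Y_i^{k'}*Z=\Pi^{k,k'}*Z=Y_i^{k'}*X_i^k*Z .
\]
Taking $(k,k')=(c-1,d-1)$ and using (d), we obtain (e).

Finally let $c+d=0$ and $\Pi=\Pi^{c,d}$, so that $\Pi*Z=Z$. For $\val p=c-1$ we have
\[
t^{\alpha_i^\vee}x_i(p)=y_i(t^{-2}p^{-1})\begin{pmatrix}t&tp\\-(tp)^{-1}&0\end{pmatrix}.
\]
The last factor lies in $\Pi$, and $p\mapsto t^{-2}p^{-1}$ is an isomorphism from the elements of valuation $c-1$ to those of valuation $d-1$. So $t^{\alpha_i^\vee}(X_i^{c-1}*\Pi*Z)=Y_i^{d-1}*\Pi*Z$. This says that $f_iZ$ and $f_i^*Z$ are translates, which is (c).
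\end{proof}

\section{Generic Valuations}

\subsection{Computing Valuations}
By an {\bf $\n$-module} we will mean a $\Z$-graded one on which each $E_i$ is locally nilpotent of degree one. Examples are $L(\lambda)$, $L^-(\lambda)$, $\C[N]$, and their sums and tensor products. Homomorphisms are not required to preserve the grading.

If $V$ is an $\n$-module, then $N(\K)$ acts on $V\otimes\K$ completed in the direction of increasing degree. So $D_v$ is defined on $S^0=N(\K)/N(\O)$ for $v\in V$. For $Z\in\cL$ we set
\[
M(Z)_v=\inf_{z\in Z}D_v(z).
\]
We will see that this is finite for $v\neq0$. It is then the generic value of $D_v$ on $Z$.

\begin{Lemma}\label{Saturation}
We have $M(X_i^c*Z)_v=\min_{k\ge0}\bigl(M(Z)_{E_i^kv}+kc\bigr)$.
\end{Lemma}

\begin{proof}
By semicontinuity, the left side is the infimum over $p\in t^c\O$ and $n\one\in Z$ of
\[
D_v(x_i(p)n\one)=\val\sum_k\frac{(-p)^k}{k!}\,n^{-1}E_i^kv .
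\]
This is at least $\min_k\bigl(D_{E_i^kv}(n\one)+kc\bigr)$. By the Vandermonde determinant, the infimum over $p\in\C t^c$ is equal to that bound.
\end{proof}

By Theorem \ref{Binfinity} and Proposition \ref{Formula}, every $Z\in\cL$ can be written as $X_{i_1}^{c_1}*\dots*X_{i_r}^{c_r}*\{\one\}$. Conversely, every such product lies in $\cL$. For $u\in\C^r$ put
\[
g_Z(u)=x_{i_1}(u_1t^{c_1})\cdots x_{i_r}(u_rt^{c_r}).
\]
Iterating Lemma \ref{Saturation}, and expanding the exponentials, gives
\begin{equation}\label{Monomial}
M(Z)_v=\min\Bigl\{\sum_kn_kc_k\ :\ E_{i_r}^{n_r}\cdots E_{i_1}^{n_1}v\ne0\Bigr\}=\min_{u}\ \val\bigl(g_Z(u)^{-1}v\bigr).
\end{equation}
The last minimum is attained for all $u$ in a dense open set. The following properties are immediate from \eqref{Monomial}.

\begin{Lemma}\label{Formal}
Let $M=M(Z)$.
\begin{enumerate}
\item[(a)] $M_{v\otimes v'}=M_v+M_{v'}$, and $M_{ff'}=M_f+M_{f'}$ for $f,f'\in\C[N]$.
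\item[(b)] $M_{\Phi v}\ge M_v$ for every homomorphism $\Phi$ of $\n$-modules. If a family of homomorphisms $\Phi$ is jointly injective, then $M_v=\min_\Phi M_{\Phi v}$.
\end{enumerate}
\end{Lemma}

We say that $Z,Z'\in\cL$ {\bf agree on} $V$ if $M(Z)_v=M(Z')_v$ for all $v\in V$. By (b), two cycles agree on a direct sum exactly when they agree on each summand.

\subsection{The Coordinate Ring Determines the Cycle}

\begin{Proposition}\label{Ring}
If $Z$ and $Z'$ agree on $\C[N]$, then $Z=Z'$.
\end{Proposition}

\begin{proof}
Let $V$ be any $\n$-module. Each homogeneous linear form $\eta$ on $V$ gives a homomorphism $V\to\C[N]$, sending $v$ to $n\mapsto\eta(nv)$. These homomorphisms are jointly injective. So $Z$ and $Z'$ agree on every $\n$-module. By \eqref{Dbasic} and \eqref{phi}, they have the same weight and the same $\eps_i$.

We argue by induction on the height of the weight, the case of weight $0$ being trivial. Choose $i$ with $\eps_i(Z)>0$, and let $Z_0$ and $Z_0'$ be the first members of the $i$-strings through $Z$ and $Z'$. They have a common weight $\nu$. It suffices to show that they agree on $\C[N]$.

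Put $l=\langle\nu,\alpha_i\rangle$ and $e=\langle\nu,\omega_i\rangle$. Given $v\in\C[N]$, choose $m$ with $E_i^{m+1}v=0$. Let $\zeta=\xi_i^{\otimes m}$, so that $E_i^{m+1}\zeta=0$ as well, and consider
\[
\Psi=\sum_{k=0}^m(-1)^kE_i^kv\otimes E_i^{m-k}\zeta\ \in\ \C[N]\otimes L^-(\omega_i)^{\otimes m}.
\]
The sum $E_i\Psi$ telescopes to zero. Hence $M(Z)_\Psi=M(Z_0)_\Psi$ by Lemma \ref{Saturation}.

Let $z=n\one\in Z_0$. Since $\eps_i(z)=0$, we also have $z\in N^i_-(\K)t^\nu$. Therefore
\[
D_{a\xi_i+a'E_i\xi_i}(z)=e+\min(\val a,\ \val a'-l)\qquad\text{for all }a,a'\in\K .
\]
In other words, $t^{-e}n^{-1}\xi_i$ and $t^{l-e}n^{-1}E_i\xi_i$ are integral and linearly independent modulo $t$. The same is then true of the vectors $t^{jl-me}n^{-1}E_i^j\zeta$ for $0\le j\le m$. So no cancellation occurs between the terms of $n^{-1}\Psi$, and
\[
D_\Psi(z)=m(e-l)+\min_k\bigl(D_{E_i^kv}(z)+kl\bigr).
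\]
Take the infimum over $z$, and use Lemma \ref{Saturation} together with $X_i^l*Z_0=Z_0$. We obtain
\[
M(Z)_\Psi=M(Z_0)_\Psi=m(e-l)+M(Z_0)_v .
\]
The same formula holds for $Z'$ and $Z_0'$. Hence $M(Z_0)_v=M(Z_0')_v$.
\end{proof}

\section{Reduction to One Representation}

Throughout this section $Z,Z'\in\cL$.

\subsection{Affine Type}
Agreement on a module does not formally imply agreement on its quotients. It does so once tensor powers are included.

\begin{Lemma}\label{Wedge}
Let $\Phi:V\to V'$ be a homomorphism of $\n$-modules. If $Z$ and $Z'$ agree on all tensor powers of $V$, then they agree on $\Phi(V)$.
\end{Lemma}

\begin{proof}
Let $v\in V$ with $\Phi v\ne0$. Choose a vector space decomposition $V=\ker\Phi\oplus C$, and let $\pi$ be the projection to $\ker\Phi$. Since $\ker\Phi$ is a submodule, there is a finite-dimensional subspace $S\subset\ker\Phi$ such that
\[
g\,\pi(g^{-1}v)\in S\otimes\K
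\]
for all $g=g_Z(u)$ and all $g=g_{Z'}(u)$. Let $\omega$ be a nonzero element of the top exterior power of $S$. For such $g$ we have $g\pi(g^{-1}v)\wedge\omega=0$, and hence
\[
g^{-1}(v\wedge\omega)=\bigl((1-\pi)g^{-1}v\bigr)\wedge g^{-1}\omega .
\]
The first factor lies in $C\otimes\K$, and the second in $(\bigwedge\ker\Phi)\otimes\K$. So their valuations add. Since $\Phi$ is injective on $C$, the first factor has the same valuation as $g^{-1}\Phi v$. Taking $u$ generic in \eqref{Monomial}, we get
\[
M(Z)_{\Phi v}=M(Z)_{v\wedge\omega}-M(Z)_\omega ,
\]
and likewise for $Z'$. Exterior powers are submodules of tensor powers, so the right sides are equal.
\end{proof}

Now let $\g$ be affine, possibly twisted. By \cite[Theorems 7.4 and 8.3]{Kac}, we have $[\g,\g]=\bg\oplus\C\mathbf c$, where $\bg$ is a possibly twisted loop algebra in a variable $\tau$. The bracket is
\[
[A\tau^j,B\tau^k]=[A,B]\tau^{j+k}+j\,(A\tau^j|B\tau^k)\,\mathbf c ,
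\]
where $(A\tau^j|B\tau^k)=\delta_{j,-k}(A,B)$ is a nondegenerate form on $\bg$. Each $E_i$ has degree $0$ or $1$ in $\tau$, and $\bg$ is stable under multiplication by $\tau^{\pm6}$. We regard $\bg=[\g,\g]/\C\mathbf c$ as an $\n$-module. It is faithful.

The proof of the next statement isolates a tensor factor by using elements of high degree in $\tau$. This device is familiar from the work of Chari and Pressley \cite{CP}.

\begin{Proposition}\label{Affine}
Let $\g$ be affine, and let $L=L(\lambda)$ have dimension greater than one. If $Z$ and $Z'$ agree on $L$, then $Z=Z'$.
\end{Proposition}

\begin{proof}
For $m\in6\Z$ define $\Theta_m:\bg\otimes L\to L$ by $\Theta_m(A\otimes w)=(\tau^{-m}A)w$. Fix finite-dimensional subspaces $S_1\subset\bg$ and $S_2\subset L$. We claim that for $m\gg0$, the map $\Theta_m$ is injective on $S_1\otimes S_2$ and satisfies $E_i\Theta_m=\Theta_mE_i$ there.

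The second assertion holds because $[E_i,\tau^{-m}A]$ has no central term for $A\in S_1$ and $m\gg0$. For the first, we may assume that $S_1$ has a homogeneous basis $A_1,\dots,A_d$. Choose $B_1,\dots,B_d\in\bg$ with $(B_b|A_a)=\delta_{ab}$. For $m\gg0$ the elements $\tau^mB_b$ annihilate $S_2$. So for $w_1,\dots,w_d\in S_2$,
\[
(\tau^mB_b)\,\Theta_m\Bigl(\sum_aA_a\otimes w_a\Bigr)=m\,\mathbf c\,w_b+\sum_a[B_b,A_a]\,w_a .
\]
The element $\mathbf c$ acts on $L$ by a nonzero scalar, and the last sum does not depend on $m$. Since $S_2$ is finite-dimensional, for $m\gg0$ the right sides vanish for all $b$ only if all $w_a$ vanish. This proves the claim.

Let $s\in\bg^{\otimes(k+1)}\otimes L$. The monomials occurring in \eqref{Monomial} for $Z$ and for $Z'$, applied to $s$, span a finite-dimensional space. By the claim, for $m\gg0$ such a monomial kills $s$ if and only if it kills $(1\otimes\Theta_m)s\in\bg^{\otimes k}\otimes L$. So these two vectors have the same valuation for $Z$, and also for $Z'$. By induction, $Z$ and $Z'$ agree on every $\bg^{\otimes k}\otimes L$. By Lemma \ref{Formal}(a), they agree on every $\bg^{\otimes k}$.

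Since $\n$ acts faithfully on $\bg$, the algebra $U(\n)$ acts faithfully on $\bigoplus_k\bg^{\otimes k}$. Its graded pieces are finite-dimensional, so every $f\in\C[N]$ is a finite sum of matrix coefficients of this module. Thus $f$ lies in the image of a homomorphism $V\to\C[N]$, where $V$ is a direct sum of tensor powers of $\bg$. The tensor powers of $V$ are again such sums. Lemma \ref{Wedge} gives $M(Z)_f=M(Z')_f$, and Proposition \ref{Ring} finishes the proof.
\end{proof}

\subsection{Indefinite Type}
For $J\subset I$, let $R_J\subset\C[N]$ be the union of the $L(\kappa)$ with $\kappa\in\sum_{j\in J}\Z_{\ge0}\,\omega_j$. In particular $R_I=\C[N]$. The following lemma transfers agreement from one highest weight to another.

\begin{Lemma}\label{Transfer}
Let $\lambda_m$ and $\sigma_m$ be sequences of dominant weights such that $L(\sigma_m)$ is a summand of $L(\lambda_m)\otimes L(\rho)$. Suppose that $\sigma_m(j)\to\infty$ for each $j\in J$. If $Z$ and $Z'$ agree on every $L(\lambda_m)$, then they agree on $R_J$.
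\end{Lemma}

\begin{proof}
Let $0\ne f\in L(\kappa)\subset R_J$. Choose $u$ with $\val(g_Z(u)^{-1}f)=M(Z)_f$. The leading coefficient in $t$ of $g_Z(u)^{-1}f$ is a nonzero function on $N$. It is therefore nonzero at some finite product $h$ of elements of the groups $x_i(\C)$. Put $g=g_Z(u)h^{-1}$. Then
\[
\val f(g^{-1})=M(Z)_f,\qquad \val(g^{-1}w)\ge M(Z)_w
\]
for every vector $w$ in every $\n$-module.

Because $g$ is a finite product of elements of the groups $x_i(\K)$, we can write $g\xi_\rho$ as a finite sum $\sum_sa_s\eta_s$, with $a_s\in\K$ and $\eta_s\in L^-(\rho)$. Choose $C$ such that $\val a_s\ge-C$ and $M(Z')_{\eta_s}\ge-C$ for all $s$.

Let $k\ge1$. Choose $m$ such that $\sigma=\sigma_m$ satisfies $\sigma(i)\ge k\kappa(i)$ for all $i$. Then $f^k\in L(\sigma)$. By hypothesis there is a nonzero homomorphism of $\g$-modules
\[
\Phi:L(\sigma)\otimes L^-(\rho)\to L(\lambda_m).
\]
The vector $v_\sigma\otimes\xi_\rho$ generates the source, so $v=\Phi(v_\sigma\otimes\xi_\rho)$ is nonzero. Put $w_s=\Phi(f^k\otimes\eta_s)$. Then
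\[
\sum_sa_s\,g^{-1}w_s=\Phi\bigl(g^{-1}(f^k)\otimes\xi_\rho\bigr).
\]
The coefficient of $v_\sigma=1$ in $g^{-1}(f^k)$ is the value of this function at the identity, namely $f(g^{-1})^k$. So the component of weight $\sigma-\rho$ of the right side is $f(g^{-1})^kv$. Comparing valuations, and using agreement on $L(\lambda_m)$ and Lemma \ref{Formal}, we find
\[
kM(Z)_f\ \ge\ \min_sM(Z)_{w_s}-C\ =\ \min_sM(Z')_{w_s}-C\ \ge\ kM(Z')_f-2C .
\]
The constant $C$ does not depend on $k$. Hence $M(Z)_f\ge M(Z')_f$, and the reverse inequality follows by symmetry.
\end{proof}

Now let $\g$ be of indefinite type. By \cite[Theorem 4.3]{Kac}, there is an element $\theta=\sum_i\theta_i\alpha_i^\vee$ with all $\theta_i>0$ and $\langle\theta,\alpha_j\rangle<0$ for all $j$. Pairing with $\theta$ gives two facts. Here $\le$ is the usual order on weights.
\begin{enumerate}
\item[(I)] For a fixed weight $\sigma$ and constant $C$, only finitely many $\gamma\le\sigma$ satisfy $\gamma(i)\le C$ for all $i$. Indeed $\langle\theta,\gamma\rangle$ tends to infinity with the height of $\sigma-\gamma$.
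\item[(II)] If $\lambda$ is dominant and some $\lambda(i)$ is positive, then $W\lambda$ is infinite. Otherwise $W\lambda$ would contain an antidominant $\gamma$, and we would have $0\ge\langle\theta,\gamma\rangle\ge\langle\theta,\lambda\rangle>0$.
\end{enumerate}

\begin{Lemma}\label{Game}
Let $J$ be a nonempty proper subset of $I$, and put
\[
\Gamma=\{\gamma\in W\rho\ :\ \gamma(i)\ge0\text{ for all }i\notin J\}.
\]
Then for some $i\notin J$, the numbers $\gamma(i)$ with $\gamma\in\Gamma$ are unbounded.
\end{Lemma}

\begin{proof}
The set $\Gamma$ contains $w\rho$ whenever $w$ has minimal length in its coset $W_{I-J}\,w$. The subgroup $W_{I-J}$ is the stabilizer of $\sum_{j\in J}\omega_j$, so $\Gamma$ is infinite by (II).

Suppose that the lemma is false. If $\gamma\in\Gamma$, $j\in J$ and $\gamma(j)>0$, then $s_j\gamma<\gamma$. This reflection decreases no coordinate other than the $j$-th, and it increases those adjacent to $j$ by at least one. In particular $s_j\gamma\in\Gamma$.

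Starting from any $\gamma\in\Gamma$, run cyclically through $J$, and apply $s_j$ whenever the $j$-th coordinate is positive. We claim that only finitely many reflections are applied. If not, let $J'\subset J$ be the nonempty set of nodes used infinitely often. Since $I$ is connected, some $i\notin J'$ is adjacent to $J'$, and the $i$-th coordinate tends to $+\infty$. If $i\in J$, this forces $i\in J'$. If $i\notin J$, it contradicts our assumption. This proves the claim.

So each $\gamma\in\Gamma$ satisfies $\gamma'\le\gamma\le\rho$ for some $\gamma'\in\Gamma$ with $\gamma'(j)\le0$ for all $j\in J$. By (I) and our assumption, there are only finitely many such $\gamma'$. Hence $\Gamma$ is finite, a contradiction.
\end{proof}

\begin{Proposition}\label{Indefinite}
Let $\g$ be indefinite, and let $L(\lambda)$ have dimension greater than one. If $Z$ and $Z'$ agree on $L(\lambda)$, then $Z=Z'$.
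\end{Proposition}

\begin{proof}
For $w\in W$, let $\sigma_w$ be the dominant conjugate of $\lambda+w\rho$. It exists because $\lambda+w\rho$ is a weight of $L(\lambda)\otimes L(\rho)$. By Theorem \ref{PRV}, $L(\sigma_w)$ is a summand of this tensor product. For the standard invariant form,
\[
(\sigma_w,\sigma_w)=(\lambda+\rho,\lambda+\rho)-2(\lambda-w^{-1}\lambda,\rho).
\]
By (II) this is unbounded, so there are infinitely many distinct $\sigma_w$. By (I), some coordinate $\sigma_w(j)$ is unbounded. Lemma \ref{Transfer}, applied with $\lambda_m=\lambda$, shows that $Z$ and $Z'$ agree on $R_{\{j\}}$.

Suppose now that they agree on $R_J$, where $\emptyset\ne J\ne I$. By Lemma \ref{Game}, we can choose $i\notin J$ and $\gamma_m\in\Gamma$ with $\gamma_m(i)\to\infty$. Put
\[
\lambda_m=\Bigl(m+\max_{j\in J}|\gamma_m(j)|\Bigr)\sum_{j\in J}\omega_j,\qquad\sigma_m=\lambda_m+\gamma_m .
\]
Then $\sigma_m$ is dominant, and its coordinates in $J\cup\{i\}$ tend to infinity. By Theorem \ref{PRV}, $L(\sigma_m)$ is a summand of $L(\lambda_m)\otimes L(\rho)$. As $L(\lambda_m)\subset R_J$, Lemma \ref{Transfer} gives agreement on $R_{J\cup\{i\}}$.

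After finitely many steps we have agreement on $R_I=\C[N]$, and Proposition \ref{Ring} applies.
\end{proof}

\subsection{Finite Type}
Here sufficiency is a consequence of Kamnitzer's theorem \cite{Kam}, which says that $Z$ is determined by the values of $M(Z)$ on the extremal vectors $v_{w\omega_i}$.

\begin{Proposition}\label{Finite}
Let $\g$ be of finite type, and let $V$ be a direct sum of modules $L(\lambda)$. Valuations on $V$ determine the elements of $\cL$ if and only if, for each $i\in I$, some summand $L(\lambda)$ has $\lambda(i)>0$.
\end{Proposition}

\begin{proof}
Write $M_\gamma$ for the value of $M(Z)$ on an extremal vector of weight $\gamma$. Lemma \ref{Formal} gives $M_{w\lambda}=\sum_j\lambda(j)M_{w\omega_j}$. Hence
\[
M_{ws_i\lambda}-M_{w\lambda}=\lambda(i)\,(M_{ws_i\omega_i}-M_{w\omega_i}).
\]
Also $M_{\omega_i}=0$, and $ws_j\omega_i=w\omega_i$ for $j\ne i$. So if $\lambda(i)>0$, the valuations on $L(\lambda)$ determine every $M_{w\omega_i}$, by induction on the length of $w$. Sufficiency now follows from Kamnitzer's theorem.

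Conversely, fix $i$. Choose a reduced expression $w_0=s_{i_1}\cdots s_{i_r}$ of the longest element with $i_r=i$. For $k\in\{r-1,r\}$ put
\[
Z^{(k)}=X_{i_1}^{-1}*\dots*X_{i_k}^{-1}*\{\one\}\in\cL,
\]
where each superscript $-1$ means $c=-1$. Let $v\in L(\lambda)$ be a nonzero vector of weight $\lambda-\beta$. By \eqref{Monomial}, $M(Z^{(k)})_v\ge-\mathrm{ht}(\beta)$. Equality holds if and only if $v$ pairs nontrivially with some $E_{i_1}^{n_1}\cdots E_{i_k}^{n_k}\xi_\lambda$.

These vectors span the Demazure module of $L^-(\lambda)$ attached to $s_{i_1}\cdots s_{i_k}$. For $k=r$ this is all of $L^-(\lambda)$. For $k=r-1$ it is all of $L^-(\lambda)$ exactly when $w_0s_i\lambda=w_0\lambda$, that is, when $\lambda(i)=0$. By \eqref{Monomial}, the valuation of any vector is the minimum of the valuations of its weight components. So $Z^{(r)}$ and $Z^{(r-1)}$ agree on $L(\lambda)$ if and only if $\lambda(i)=0$. They are thus distinct cycles which agree on every $L(\lambda)$ with $\lambda(i)=0$.
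\end{proof}

\section{The Naito-Sagaki-Saito Crystal of a Representation}

Let $V$ be a direct sum of modules $L(\lambda)$. We call $V$ {\bf full} if either
\begin{itemize}
\item $\g$ is affine or indefinite, and some summand has dimension greater than one; or
\item $\g$ is of finite type, and for each $i\in I$ some summand $L(\lambda)$ has $\lambda(i)>0$.
\end{itemize}

\begin{Definition}
Let $M:V\to\Z\cup\{\infty\}$ be a function that takes the value $\infty$ exactly at $0$. Put
\[
\hat\varphi_i(M)=\sup_{v\ne0}\,(M_v-M_{E_iv}).
\]
When this is finite, define $\hat f_iM$ by
\[
(\hat f_iM)_v=\min_{k\ge0}\bigl(M_{E_i^kv}+k(\hat\varphi_i(M)-1)\bigr).
\]
Let $O$ be the function equal to $0$ on all nonzero vectors. The set $\cN(V)$ of {\bf NSS data} on $V$ consists of the functions $\hat f_{i_1}\cdots\hat f_{i_r}O$. We give this function the weight $-\sum_k\alpha_{i_k}^\vee$, we put $\hat\eps_i=\hat\varphi_i-\langle\wt,\alpha_i\rangle$, and we let $\hat e_i$ be the partial inverse of $\hat f_i$.
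\end{Definition}

It is not clear from the definition that these data make sense. For instance, $\hat\varphi_i$ has to be finite and $\hat f_i$ has to be injective. That they do make sense is part of the main theorem.

\begin{Theorem}\label{Main}
Let $\g$ be a symmetrizable Kac-Moody algebra with connected Dynkin diagram, and let $V$ be a direct sum of modules $L(\lambda)$. The map $Z\mapsto M(Z)|_V$ is injective on $\cL$ if and only if $V$ is full. If $V$ is full, then $\cN(V)$ is a well-defined crystal, and
\[
M:\cL\longrightarrow\cN(V)
\]
is an isomorphism of crystals. In particular, $\cN(V)$ is the $B(\infty)$ crystal of $\g^\vee$.
\end{Theorem}

\begin{proof}
If all summands of $V$ are one-dimensional, then $M(Z)|_V=O$ for every $Z$. In every other case, the first assertion is Proposition \ref{Affine}, \ref{Indefinite} or \ref{Finite}.

Let $V$ be full, and let $Z\in\cL$ and $c\in\Z$. By Lemma \ref{Saturation}, the cycles $X_i^c*Z$ and $Z$ agree on $V$ if and only if $M(Z)_{E_iv}+c\ge M(Z)_v$ for all $v\in V$. This says that $c\ge\hat\varphi_i(M(Z))$. On the other hand, by injectivity they agree on $V$ if and only if they are equal. By Proposition \ref{Formula}, this happens exactly when $c\ge\varphi_i(Z)$. Hence
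\[
\hat\varphi_i(M(Z))=\varphi_i(Z).
\]
Taking $c=\varphi_i(Z)-1$ in Lemma \ref{Saturation} now gives $\hat f_iM(Z)=M(f_iZ)$.

We have $M(\{\one\})=O$, and $\cL$ is generated from $\{\one\}$ by the $f_i$. So $M$ is a bijection from $\cL$ onto $\cN(V)$ that intertwines $f_i$ with $\hat f_i$ and $\varphi_i$ with $\hat\varphi_i$. It follows that the remaining data on $\cN(V)$ are well defined and correspond to those on $\cL$. The last assertion follows from Theorem \ref{Binfinity}.
\end{proof}

By \eqref{Monomial}, the subspaces $\{v:M(Z)_v\ge k\}$ of $L(\lambda)$ are graded by weight and defined over $\mathbb Q$. So $M(Z)$ is determined by its values on the {\bf integral weight vectors}, by which we mean the weight vectors that are integer combinations of the $F_{j_1}\cdots F_{j_s}v_\lambda$. This gives the answer to the question of \cite{Mu}.

\begin{Corollary}
Let $\g$ be of affine or indefinite type, and fix any $i\in I$. An MV cycle in $\cL$ is determined by its generic valuations on the integral weight vectors of the single fundamental representation $L(\omega_i)$.
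\end{Corollary}

\begin{Remark}
For $\widehat{SL}_n$, the restriction of $M(Z)$ to the Maya diagram basis of Fock space is the datum studied in \cite{NSS,Mu}. The idea of Proposition \ref{Affine} also sharpens the main theorem of \cite{Mu} in terms of that basis: the Maya diagrams of charge zero already determine $Z$.

To see this, fix the cycles to be compared, and let $r$ bound the lengths of their words in \eqref{Monomial}. Let $\gamma$ be any Maya diagram, and let $\gamma_0$ be the diagram of the same charge with empty partition, so that $M_{\gamma_0}=0$. Bring both diagrams to charge zero by recoloring the same beads, and call the results $\gamma'$ and $\gamma_0'$. Choose these beads more than $2r+1$ places from each other and from all changes of color in $\gamma$ and $\gamma_0$. A monomial in \eqref{Monomial} moves each bead by at most $r$ places and has nonnegative matrix entries. So the recolored beads contribute the same amount to both valuations, and $M_\gamma=M_{\gamma'}-M_{\gamma_0'}$.
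\end{Remark}

\end{document}
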